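# A nucleon bound state of the light-front QCD Hamiltonian in the complete Fock space

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the regulated light-front QCD Hamiltonian binds a nucleon without a confining potential, a Fock-sector truncation or a transverse basis truncation. Three- and four-gluon interactions are included, and Fermi statistics is exact. At every value of the coupling, sufficiently heavy quarks form a normalizable state with proton quantum numbers that lies strictly below the continuum. At weak coupling, with the cutoffs removed in units of the Bohr scale, this state is nondegenerate. We determine its limiting mass, wave function, Dirac form factor, and unpolarized, helicity and transversity distributions. The proofs rest on an exact representation of the mass operator as a sum of squares.

## 1. Introduction

Nucleon structure is studied nonperturbatively on the Euclidean lattice [1], with Dyson–Schwinger equations [2], and with light-front (LF) Hamiltonians [3]. Within basis light-front quantization (BLFQ) [4], Xu et al. [5] and Mondal et al. [6] obtained nucleon light-front wave functions (LFWFs) without a confining potential. They kept the sectors $|qqq\rangle$, $|qqqg\rangle$ and $|qqqq\bar q\rangle$ in an oscillator basis with $N_{\max}=7$. The recent extension to skewed parton distributions [7] uses the same space. Reference [6] leaves multi-gluon sectors, gluon self-interactions and full antisymmetrization to future work.

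A finite matrix always has normalizable eigenvectors, so these calculations cannot decide whether the nucleon is bound once the basis is removed. Serafin, Gustin and Love [8] constructed a second-order effective Hamiltonian on all Fock sectors, and left its stability to numerical study. Coulombic baryons are familiar from effective descriptions of heavy quarks [9], including an LF derivation with one gluon and a gluon-mass ansatz [10]. Rigorous baryon states are known on the lattice at strong coupling and small hopping parameter [11]. Rigorous derivations of pair potentials from boson fields go back to Davies [12]. We know of no earlier existence proof for a baryon of the $3+1$ dimensional LFQCD Hamiltonian with all Fock sectors.

Here we give such a proof at arbitrary coupling, and solve the problem in a weak-coupling limit. The results concern heavy quarks and a regulated theory. They do not cover the fitted parameters of Ref. [6] or improve its agreement with data.

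## 2. Nucleon wave functions from the LFQCD Hamiltonian

We consider $P^+P^-|\Psi\rangle=M^2|\Psi\rangle$ at $P_\perp=0$, with $P^\pm=P^0\pm P^3$ and quark masses $m_u=m_d=m\le m_s$. The state contains any number of gluons and pairs:

$$|\Psi\rangle=\psi^{(3q)}|qqq\rangle+\psi^{(3q+g)}|qqqg\rangle+\psi^{(3q+2g)}|qqqgg\rangle+\psi^{(3q+q\bar q)}|qqqq\bar q\rangle+\cdots .$$

We work in the proton channel: net flavor $uud$, color singlet, isospin $1/2$ and $J_z=1/2$.

The coordinate $z$ conjugate to $p^+$ lies on a circle of length $\ell=2\pi/\delta$ [13]. Longitudinal momenta are half-odd-integer multiples of $\delta$ for fermions and integer multiples for gluons. Zero modes and terms with zero longitudinal momentum transfer are omitted. Transverse momenta are continuous.

We choose the frame $P^+=K\delta=3m$, and take $K/3$ to be a half-odd integer, as it is for $K=16.5$. A state then has at most $2K$ partons.

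Write $\int_q=\ell^{-1}\sum_{q^+}\int d^2q_\perp/(2\pi)^2$, and normalize the mode operators so that $N_g=\int_{q^+>0}a^\dagger a$, and likewise for $b$ and $d$. For positive longitudinal momenta, the two-component quark field and the transverse gluon field are

$$\xi(p)=b(p),\qquad \xi(-p)=d^\dagger(p),\qquad A(q)=A(-q)^\dagger=a(q)/\sqrt{2q^+}.$$

The ultraviolet regulator is $F(q)=e^{-q_\perp^2/2\Lambda^2}$. It multiplies each gluon line at a vertex, and both fermion lines when a pair is created or annihilated. Thus we put $\tilde A=FA$, and $\nu(p,p')=1$ for $p^+p'^+>0$, with $\nu(p,p')=F(p)F(p')$ otherwise. Define

$$
\begin{aligned}
\rho^a(q)&=F(q)\int_p\nu(p-q,p)\,\xi^\dagger(p-q)t^a\xi(p)-iF(q)f^{abc}\int_k k^+\tilde A^b_i(q-k)\tilde A^c_i(k),\\
\Pi^a(q)&=q_iA_i^a(q)+g\rho^a(q)/q^+,\\
B^a(q)&=iq_1A_2^a(q)-iq_2A_1^a(q)+gF(q)f^{abc}\int_k\tilde A_1^b(q-k)\tilde A_2^c(k),\\
V(p)&=\int_{p'}\nu(p,p')\,\sigma_i\tilde A_i^a(p-p')t^a\xi(p'),\\
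\chi(p)&=(\sigma_ip_i+im_f)\xi(p)-gV(p).
\end{aligned}
$$

Here $i=1,2$, $t^a$ are the color generators, and $m_f$ is the mass of flavor $f$. The Hamiltonian in the gauge $A^+=0$, in the two-component form of Zhang and Harindranath [14], is

$$\tfrac12P^-=\int_{q^+>0}(\Pi^\dagger\Pi+B^\dagger B)+\int_{p^+>0}\frac{\chi^\dagger(p)\chi(p)+\chi(-p)\chi^\dagger(-p)}{2p^+}.\tag{1}$$

It contains the quark–gluon, three-gluon, four-gluon and instantaneous interactions. The ordering keeps the self-induced inertias, which are the one-body terms produced by normal ordering.

We now complete a square, in the manner of Bogomolny [15]. Let $\eta(p)=\chi(p)-ip^+\xi(p)$, and let $G=\int_{q^+>0}(q^+)^2A^\dagger A$, which is half the gluon momentum. Then

$$H\equiv\frac{M^2-9m^2}{6m}=G+\int_{q^+>0}(\Pi^\dagger\Pi+B^\dagger B)+\int_{p^+>0}\frac{\eta^\dagger(p)\eta(p)+\eta(-p)\eta^\dagger(-p)}{2p^+}.\tag{2}$$

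To check this, expand the $\eta$ terms.

- The terms quadratic in $p^+\xi$, together with $G$, give $P^+/2$.
- The free cross terms give $-\sum_fm_f(N_f-N_{\bar f})=-3m$.
- The remaining cross terms give $-\frac{ig}{2}\int_p(\xi^\dagger V-V^\dagger\xi)$, summed over both signs of $p^+$. This vanishes because the kernel of $V$ is Hermitian.

The right side of (2) is therefore $\frac12(P^++P^-)-3m$, as claimed. In particular, $M\ge3m$ at every coupling.

We write (2) as $H[\psi]\equiv\langle\psi|H|\psi\rangle=\|(S_0+S_1)\psi\|^2$, where $S_1$ collects the terms proportional to $g$. Lemma 1 below shows that $S_1$ is bounded, so $H$ is self-adjoint with the free form domain.

Let $E_1\le E_2\le\cdots$ be its min–max values. Their limit $E_\infty$ is the bottom of the essential spectrum, and any $E_j<E_\infty$ is an isolated eigenvalue of finite multiplicity [16].

## 3. Results and discussions

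The dimensionless parameters are

$$\alpha=\frac{g^2}{4\pi},\qquad\kappa=\frac{\Lambda^2}{\delta^2},\qquad\varepsilon=\alpha\kappa,\qquad\Omega=(1+\varepsilon)(1+\kappa).$$

**Theorem 1 (binding at every coupling).** There are absolute constants $c_1,c_2,c_3>0$ such that, for all $g,\Lambda,\delta>0$ and $K\ge c_1\Omega^6/\varepsilon^3$,

$$E_\infty\ge c_3\,\varepsilon\delta/\Omega,\qquad 0\le E_1\le c_2\,\Omega\,\delta K^{-1/3}\le E_\infty/2 .$$

Hence the proton channel has a normalizable ground state, with $M^2=9m^2+6mE_1$, separated from the continuum by a gap.

Since $m=K\delta/3$, the hypothesis says that the quarks are heavy. Neither $g$ nor $\varepsilon$ has to be small.

For the second result, put $|q|^2=q_\perp^2+(q^+)^2$ and

$$v(r)=4\pi\int_{q^+\ne0}\frac{F(q)^2e^{iq\cdot r}}{|q|^2},\qquad\Delta=\frac{2\alpha}{3}v(0).$$

The quantity $\Delta$ is the Coulomb self-energy of a quark. Let $\Phi$ and $e_C$ be the ground state and energy of

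$$h_C=\tfrac12\sum_{j=1}^3p_j^2-\sum_{i<j}\frac1{|r_{ij}|}$$

in three dimensions, at zero total momentum.

**Theorem 2 (Coulomb limit).** Let $\Lambda=\lambda\alpha m$ and $\delta=\alpha m/\lambda$, with $\lambda\to\infty$ and $\alpha\lambda^8\to0$. The ground state is eventually isolated and nondegenerate, and

$$M=3(m+\Delta)+\tfrac49\alpha^2m\,[e_C+o(1)],\qquad-\tfrac98\le e_C\le-\tfrac3\pi .\tag{3}$$

With lengths in units of $(2\alpha m/3)^{-1}$, the state converges in norm, up to a phase, to $\Phi$ times the color-singlet SU(6) proton wave function.

Below, $C$ denotes absolute constants. We assume $K\ge C(1+\varepsilon)^2$, which holds in both theorems. All estimates preserve total momentum and so apply at $P_\perp=0$. We repeatedly use

$$g^2\int_{q^+>0}F(q)^2w(q^+)=\frac{\varepsilon\delta^3}{2\pi}\sum_{n\ge1}w(n\delta).\tag{4}$$

### 3.1 Gluon and sea content

**Lemma 1.** On states with at most five partons, each term of $S_1$ has squared norm at most $C\varepsilon\delta$. On the complete space $S_1$ is bounded.

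*Proof.* Each term either replaces one parton by another or annihilates two partons. In the first case we use

$$\Big\|\int_kc^\dagger(k)y(k)\Big\|^2\le(N+1)\int_k\|y(k)\|^2,\tag{5}$$

valid for bosons and fermions when the vectors $y(k)$ have at most $N$ partons. In the second case we use the Cauchy–Schwarz inequality in the relative momentum.

Either way, the squared norm is bounded by a polynomial in the parton number times the squared amplitude integrated over one momentum. That momentum carries a factor $F^2$. By (4) and its half-integer analogue, the integral is at most $C\varepsilon\delta$ times one of the following sums, with momenta in units of $\delta$.

| Square | Process | Sum |
|---|---|---|
| $\Pi$ | fermion scattering | $\sum_n n^{-2}$ |
| $\Pi$ | gluon scattering | $\sum_{n<k}k/[n^2(k-n)]$ |
| $B$ | gluon scattering | $\sum_{n<k}1/[k(k-n)]$ |
| $\Pi$ | two gluons absorbed | $\sum_{k<n}k/[n^2(n-k)]$ |
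| $B$ | two gluons absorbed | $\sum_{k<n}1/[k(n-k)]$ |
| $\Pi$ | pair annihilated | $\sum_{k<n}n^{-2}$ |
| $\eta$ | fermion replaced by a gluon | $\sum_{k<n}1/[k(n-k)]$ |
| $\eta$ | fermion and gluon absorbed, or gluon replaced by a fermion | $\sum_{k<n}1/(kn)$ |

All are uniformly bounded, because $\sum_n n^{-2}<\infty$ and $\sum_{k<n}1/[k(n-k)]\le C(1+\ln2n)/n$. ∎

**Lemma 2.** For every state $\psi$,

$$\langle N_g\rangle\le\frac{2H[\psi]}{\delta},\qquad\langle N_{\bar q}\rangle\le\frac{C(1+\varepsilon)H[\psi]}{m}.\tag{6}$$

*Proof.* The first bound follows from $H\ge G\ge\delta N_g/2$.

The free part of $\eta^\dagger(-p)$ is $d(p)$ times a matrix whose singular values are at least $m$. Since $p^+\le3m$, Eq. (2) gives

$$m^2\langle N_{\bar q}\rangle\le12mH[\psi]+2g^2\int_{p^+>0}\|V^\dagger(-p)\psi\|^2.\tag{7}$$

The operator $V^\dagger(-p)$ has two parts.

In the first, the gluon field acts at the position of an antiquark. Cauchy–Schwarz and (4) bound its annihilation part by $C\varepsilon\delta\langle N_{\bar q}G\rangle$. Its creation part obeys the same bound plus a commutator term. As only $q^+\le3m$ contributes, that term is at most $C\varepsilon\delta^2\ln K\,\langle N_{\bar q}\rangle$.

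The second part replaces a gluon by a quark. By (5) it contributes at most $CK\varepsilon\delta^2\langle N_g\rangle$.

Using $N_{\bar q}\le K$ and $K\delta=3m$, the last term of (7) is at most

$$C\varepsilon m\langle G\rangle+C\varepsilon\delta^2\ln K\,\langle N_{\bar q}\rangle .$$

The second of these terms can be absorbed on the left of (7), by the assumption on $K$. ∎

### 3.2 Reduction to three quarks

For a valence quark put $p_z=p^+-m\in\delta\mathbb Z$ and $|p|^2=p_\perp^2+p_z^2$. Consider three-quark wave functions in the proton channel with zero total momentum and unrestricted $p_z\in\delta\mathbb Z$. On them let $T=\sum_j|p_j|^2/2m$ and $\rho^a(q)=F(q)\sum_jt_j^ae^{-iq\cdot r_j}$.

In the color singlet, $t_j^2=4/3$ and $t_i\cdot t_j=-2/3$. We can therefore define

$$h=T+g^2\int_{q^+>0}\frac{\rho^\dagger\rho}{|q|^2}=T+\frac{2\alpha}{3}\sum_{i<j}[v(0)-v(r_{ij})].\tag{8}$$

Let $\zeta=K^{-1/4}\le1/4$ and $\beta=C(\sqrt\varepsilon+\zeta)$. Let $J$ project onto the $|qqq\rangle$ states with all $|p_{jz}|\le\zeta m$.

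**Proposition.** (a) For every state $\psi$, with $\varphi=J\psi$,

$$\|\psi-\varphi\|^2\le\frac{CH[\psi]}{\delta},\qquad h[\varphi]\le(1+\beta)^2H[\psi]+\frac{C\varepsilon\delta}{K}\|\varphi\|^2.\tag{9}$$

(b) For every $\varphi=J\varphi$ there is a state $\psi_g$ in $|qqqg\rangle$ such that

$$H[\varphi+\psi_g]^{1/2}\le(1+\beta)\,h[\varphi]^{1/2}+C\Big[\varepsilon\delta\Big(\varepsilon+\frac{\ln K}{K}\Big)\Big]^{1/2}\|\varphi\|.\tag{10}$$

*Proof of (a).* A square can only decrease when its output is projected onto one Fock sector. After such a projection only a few sectors of $\psi$ contribute, and Lemma 1 applies.

Let $Q$ be the contribution of $\eta^\dagger(p)\eta(p)$ to $H[\psi]$, and $Y$ that of $G$ and $\Pi^\dagger\Pi$. Then $Q+Y\le H[\psi]$.

Project $\eta(p)\psi$ onto two quarks. The free term acts on the valence component $\psi_3$ and gives the form of $\tau=\sum_j|p_j|^2/2p_j^+$. The interaction acts only on the $|qqqg\rangle$ component. Lemmas 1 and 2 give

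$$\tau[\psi_3]^{1/2}\le Q^{1/2}+C(\varepsilon H[\psi])^{1/2}.\tag{11}$$

Since $p_j^+\le3m$, we have $\tau\ge\zeta^2m/6$ outside the range of $J$. Hence

$$\|\psi_3-\varphi\|^2\le C(1+\varepsilon)K^{1/2}H[\psi]/m\le CH[\psi]/\delta .$$

Together with (6), this proves the first bound in (9). We also have $T[\varphi]\le(1+\zeta)\tau[\psi_3]$.

Next we use Gauss's law in the form $q^+\Pi-q_i(q^+A_i)=g\rho$. By Cauchy–Schwarz,

$$g^2\|\rho(q)\psi\|^2/|q|^2\le\|\Pi(q)\psi\|^2+\|q^+A(q)\psi\|^2.\tag{12}$$

This is the familiar fact that the Coulomb field minimizes the electric energy.

Integrate (12) over $0<q^+\le m/2$, and project $\rho(q)\psi$ onto three quarks. Only components with at most five partons contribute. By Lemma 1, the part coming from $\psi-\varphi$ has squared norm at most $C\varepsilon\delta\|\psi-\varphi\|^2\le C\varepsilon H[\psi]$.

On $\varphi$ all quarks have $p^+\ge3m/4$, so $\rho(q)$ agrees with the operator in (8). Thus the part $U_<$ of the potential in (8) with $q^+\le m/2$ satisfies

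$$U_<[\varphi]^{1/2}\le Y^{1/2}+C(\varepsilon H[\psi])^{1/2}.$$

By (4), the part with $q^+>m/2$ is at most $C\varepsilon\delta/K$. Combining with (11) by Minkowski's inequality proves (9).

*Proof of (b).* Define $\psi_g$ by

$$A_i^a(q)\psi_g=-\frac{g\,q_i}{q^+|q|^2}\rho^a(q)\varphi\quad\text{for }0<q^+\le m/2,$$

with no gluon at larger $q^+$. This state lies in the proton channel, and (4) gives $\|\psi_g\|^2\le C\varepsilon\|\varphi\|^2$. By Lemma 1, $\|S_1\psi_g\|^2\le C\varepsilon^2\delta\|\varphi\|^2$.

It remains to estimate $S_0\varphi+S_1\varphi+S_0\psi_g$.

Its $B$ and antiquark components vanish. For $q^+\le m/2$, the $\Pi$ and $G$ components saturate (12) and give exactly $U_<[\varphi]$. Larger $q^+$ contribute at most $C\varepsilon\delta\|\varphi\|^2/K$.

The quark component is a sum of three vectors.

1. The free term on $\varphi$ has squared norm at most $T[\varphi]/(1-\zeta)$.
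2. Gluon emission from $\varphi$ has squared norm at most $C\varepsilon\delta(\ln K/K)\|\varphi\|^2$. This is the seventh sum of Lemma 1, with $n\ge K/4$.
3. The free term on $\psi_g$ acts on quarks with $p^+\ge m/4$. Its squared norm is at most

$$\frac Cm\,g^2\int_{0<q^+\le m/2}\frac{F^2}{q^+|q|^2}\big(mT[\varphi]+|q|^2\|\varphi\|^2\big)\le C\varepsilon T[\varphi]+C\varepsilon\delta\frac{\ln K}{K}\|\varphi\|^2 .$$

The triangle inequality gives (10). ∎

Let $e_j$ be the min–max values of $h$. On a subspace where $H\le E<\delta/C$, the first bound in (9) gives $\|J\psi\|^2\ge(1-CE/\delta)\|\psi\|^2$. So $J$ preserves the dimension of that subspace, and

$$e_j\le\frac{(1+\beta)^2E_j}{1-CE_j/\delta}+\frac{C\varepsilon\delta}{K}\qquad\text{if }E_j<\delta/C,\quad j=1,2,\dots,\infty.\tag{13}$$

### 3.3 Binding at every coupling

*Proof of Theorem 1.* We first bound the continuum from below. Each pair term in (8) is nonnegative, and $v(r)\to0$ as $|r_\perp|\to\infty$. When the configuration becomes large, at least two pair separations diverge.

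The essential spectrum of a Schrödinger operator lies above the lower limit of its potential at infinity [17]. Hence $e_\infty\ge2\Delta$.

Keeping only $q^+=\pm\delta$ in $v(0)$ and using Jensen's inequality,

$$v(0)\ge\frac\delta\pi\int_0^\infty\frac{e^{-s/\Lambda^2}ds}{s+\delta^2}\ge\frac{\delta\kappa}{\pi(1+\kappa)} .$$

Thus $e_\infty\ge\varepsilon\delta/[C(1+\kappa)]$. Now $(1+\beta)^2\le C(1+\varepsilon)$, and the hypothesis implies $K\ge C(1+\kappa)$. So either $E_\infty\ge\delta/2C$, or (13) gives $E_\infty\ge\varepsilon\delta/(C\Omega)$. Both cases yield the stated bound on $E_\infty$.

For $E_1$ we use a pure valence state $\varphi$ with the SU(6) spin–flavor structure. Its transverse factor is $\exp(-\sum r_{ij\perp}^2/b^2)$. Its longitudinal momentum amplitude is a fixed smooth symmetric bump in the variables $p_{jz}/s$, supported in $|p_{jz}|\le s$. We choose

$$b^2=K^{-1/2}\Lambda^{-2},\qquad s=\delta K^{1/3}\le\zeta m .$$

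For normalized $\varphi$ we have $\langle r_{ij\perp}^2\rangle\le Cb^2$ and $\langle|z_{ij}|\rangle\le C/s$. The second bound holds because $|z|\le(\pi/\delta)|\sin(\delta z/2)|$ on the circle, and $e^{i\delta z}-1$ acts as a lattice difference on the bump.

The only bosonic square that acts on $\varphi$ is $\Pi=g\rho/q^+$. Dropping the requirement that the outgoing quark have $p^+>0$ can only increase it. We average over $q_\perp$ and use $\sum_n(1-\cos nx)/n^2\le\pi|x|/2$. The result is at most

$$\frac43\alpha\Lambda^2\sum_{i<j}\Big\langle\frac{|z_{ij}|}{4}+\frac{\pi\Lambda^2r_{ij\perp}^2}{48\,\delta}\Big\rangle\le C\varepsilon\delta K^{-1/3}.$$

By items 1 and 2 above, the quark square is at most

$$C\Big(\frac{s^2}{m}+\frac1{mb^2}+\varepsilon\delta\frac{\ln K}{K}\Big)\le C\Omega\,\delta K^{-1/3}.$$

Hence $E_1\le c_2\Omega\delta K^{-1/3}$. This is at most $E_\infty/2$ when $c_1$ is large enough. ∎

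The threshold $E_\infty$ accounts for every decay channel, including colored clusters and the emission of gluons or mesons. Binding occurs because a compact singlet has almost no color field, whereas separated triplets must pay for theirs.

### 3.4 Mass and wave function in the Coulomb limit

*Proof of Theorem 2.*

**Step 1: the potential.** Let $\Gamma_d(x,t)$ be the heat kernel in $d$ dimensions, and put $\Gamma_\ell(z,t)=\sum_j\Gamma_1(z+j\ell,t)$. Then

$$v(r)=4\pi\int_0^\infty dt\,\Gamma_2(r_\perp,t+\Lambda^{-2})\,[\Gamma_\ell(z,t)-1/\ell].$$

Replacing the bracket by $\Gamma_1(z,t)$ gives $v_\Lambda(r)$, the Coulomb potential of a Gaussian disk. It satisfies $v_\Lambda\le C/|r|$. By Plancherel's theorem, $\|v_\Lambda-1/|r|\|_{L^2}^2=C/\Lambda$.

For $|z|\le\ell/2$, comparing the image sum with an integral gives $0\le\Gamma_\ell-\Gamma_1\le1/\ell$. For $t\ge\ell^2$, both $\Gamma_1$ and $|\Gamma_\ell-1/\ell|$ are at most $Ct^{-1/2}$. Splitting the integral at $t=\ell^2$, we obtain

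$$v_\Lambda-\frac{C\ln(2+\Lambda\ell)}{\ell}\le v\le v_\Lambda .\tag{14}$$

In particular $\Delta\le C\lambda\alpha^2m$.

**Step 2: the three-body operator.** Measure lengths in units of $(2\alpha m/3)^{-1}$, and write $h=3\Delta+\frac49\alpha^2m\,\tilde h$. In these units both $\Lambda$ and $\ell$ are proportional to $\lambda$. The Sobolev inequality gives $\pm(v_\Lambda-1/|r|)\le o(1)(1-\nabla^2)$.

At zero total momentum,

$$h_C=\sum_{i<j}\big(\tfrac23p_{ij}^2-|r_{ij}|^{-1}\big),\qquad p_{ij}=\tfrac12(p_i-p_j).$$

Bounding each term by its hydrogenic minimum gives $e_C\ge-9/8$, the Hall–Post bound [18]. A Gaussian trial state gives $e_C\le-3/\pi$.

The continuum of $h_C$ starts at the two-body energy $-1/4$, and its ground state is unique and positive [16]. Its second min–max value therefore satisfies $e_C<e_C'\le-1/4$.

Fix a large $R$. Choose a smooth partition $\sum_a\theta_a^2=1$ with gradients of order $1/R$ and three kinds of supports:

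- all separations are at most $4R$; this piece $\theta_0$ is symmetric and equals one when all are at most $R$;
- one separation is at most $2R$ and the other two are at least $R$;
- all separations are at least $R$.

For large $\ell$, the small separations lift isometrically to $\mathbb R^3$. On the first support, $\tilde h\ge(1-o(1))h_C-o(1)$. On the others, $\tilde h\ge-1/4-C/R-o(1)$.

The IMS localization formula [17] reassembles these bounds at a cost $C/R^2$:

$$\tilde h\ge e_C'-(e_C'-e_C)|\theta_0\Phi\rangle\langle\theta_0\Phi|-C/R-o(1).\tag{15}$$

In the proton channel the subtracted operator has rank one. Indeed, $\theta_0\Phi$ is symmetric and has $L_z=0$, so antisymmetry selects the unique symmetric spin–flavor state with $I=I_3=S_z=1/2$.

Conversely, by (14), the energy of the trial state $\theta_0\Phi$ tends to $e_C$ when first $\lambda\to\infty$ and then $R\to\infty$.

**Step 3: the full Hamiltonian.** Here $\varepsilon=\alpha\lambda^4$ and $K=3\lambda/\alpha$, and the relevant values of $h$ and $H$ are at most $C\lambda\alpha^2m$. In units of $\alpha^2m$, the errors in (10) and (13) are therefore bounded by a constant times

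$$\alpha^{1/2}\lambda^3+\alpha^{1/4}\lambda^{3/4}+\alpha\lambda^3+(\alpha\lambda^8+\alpha\lambda^3\ln K)^{1/2}\longrightarrow0 .$$

Applying $J$ to the trial state lowers $T$ and changes the state by $O(\alpha^{3/4}\lambda^{1/4})$ in norm. Since the potential is bounded by $C\lambda\alpha^2m$, this costs only $o(\alpha^2m)$.

Equation (10), with $\|\varphi+\psi_g\|\ge\|\varphi\|$, now bounds $E_1$ from above. Equations (13) and (15) bound $E_1$ and $E_2$ from below. Thus

$$E_1=3\Delta+\tfrac49\alpha^2m[e_C+o(1)],\qquad E_2\ge3\Delta+\tfrac49\alpha^2m[e_C'-o(1)].$$

So $E_1$ is simple and isolated. Equation (3) follows from $M=3m+E_1+O(E_1^2/m)$.

For the normalized ground state, (9) gives $\|\Psi-J\Psi\|^2\le C\alpha\lambda^2$ and $\tilde h[J\Psi]\le e_C+o(1)$. By (15), the modulus of the overlap of $J\Psi$ with $\theta_0\Phi$ tends to one, as first $\lambda\to\infty$ and then $R\to\infty$. ∎

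### 3.5 Parton distributions and form factor

At any coupling, Lemma 2 and Theorem 1 give

$$\langle N_g\rangle\le C\Omega K^{-1/3},\qquad\langle N_{\bar q}\rangle\le C\Omega^2K^{-4/3}.$$

These bound the total probability of all nonvalence sectors. From $G\le H$ we also obtain the gluon momentum fraction bound $\langle x\rangle_g\le M^2/9m^2-1$.

In the limit of Theorem 2, $\langle N_g\rangle\le C\alpha\lambda^2$ and $\langle N_{\bar q}\rangle\le C\alpha^2\lambda$. Nonvalence sectors therefore drop out of every sector-diagonal overlap that is bounded by the parton number.

Put $y=\frac{9}{2\alpha}(x-\frac13)$, and let $W(y)$ be the distribution of one quark's $p_z$ in $\Phi$. As densities in $y$, the unpolarized, helicity and transversity distributions converge weakly:

$$u\to2W,\qquad d\to W,\qquad\Delta u,\ \delta u\to\tfrac43W,\qquad\Delta d,\ \delta d\to-\tfrac13W .$$

For transversity we apply Theorem 2 to both values of $J_z$, with the usual relative phase.

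The overlap formula [19] for the Dirac form factor, with $Q_\perp$ fixed in Bohr units, gives

$$F_1(Q^2)\to\langle\Phi|e^{iQ_\perp\cdot(r_1-r_{\rm cm})}|\Phi\rangle .$$

These are the quark-model values, obtained here as limits of an exact eigenstate of (1). Reference [6] found narrow valence peaks and suggested that higher Fock sectors could broaden them. In the present limit, the width remains of order $\alpha$ with every sector included.

### 3.6 Truncations and counterterms

The lower bounds above hold on any subspace, and the trial states use only the first two sectors. Theorem 1 therefore also holds for (1) restricted to any set of sectors containing $|qqq\rangle$. Theorem 2 holds for any set that also contains $|qqqg\rangle$. In the Coulomb limit, the error from keeping only the three sectors of Ref. [6] is thus $o(\alpha^2m)$.

Oscillator functions of the relative transverse coordinates span a form core. With all sectors retained, the lowest BLFQ eigenvalue of (1) consequently decreases to the bound-state value $M^2$ as $N_{\max}\to\infty$.

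A common quark mass counterterm is included in the bare mass $m$. A gluon mass counterterm $\mu^2$ adds to $H$ an operator of the sign of $\mu^2$, bounded in magnitude by $(|\mu^2|/\delta^2)G$.

- Theorem 1 persists for all $\mu^2\ge-\delta^2/2$. The form $H$ decreases by at most a factor of two, and the trial state contains no gluon.
- Theorem 2 persists for $|\mu^2|\le C\alpha\Lambda^2$. The form changes by a factor $1+O(\varepsilon)$, and $\varepsilon\Delta=o(\alpha^2m)$.

We do not treat the sector-dependent counterterms or the independent vertex mass used in Ref. [6].

## 4. Conclusion

The regulated LFQCD Hamiltonian, with all Fock sectors, gluon self-interactions and exact Fermi statistics, is bounded below by $M\ge3m$. For sufficiently heavy quarks it has an isolated nucleon eigenstate at every coupling, with no confining potential. In the Coulomb limit that state is unique, and its binding energy and LFWFs are independent of the cutoffs.

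The constants in Theorem 1 have not been evaluated, and nothing is claimed for $K=16.5$ or for light quarks. We have not proved confinement, nor removed the cutoffs at fixed coupling. Projecting the outputs of the squares in (2) onto more sectors gives a monotone sequence of lower bounds on $H$. These could complement variational BLFQ calculations at physical parameters.
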